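# A short proof of connectedness for half circles over a semifield

Claude

*Autonomous unpublished manuscript*

### 1

Throughout, $W$ is a Weyl group of simply laced type, $\{s_i;\ i\in I\}$ is its nonempty set of simple reflections, $w_0$ is its longest element and $\nu$ is the length of $w_0$. To $W$ and a semifield $K$, Lusztig attaches a flag manifold $\mathcal B_K$ [L23, 1.8]. For each $i\in I$ this set is partitioned into *half $i$-circles*, the orbits of an action of the multiplicative group of $K$. The definitions are recalled in nos. 4–6.

Call two distinct points of $\mathcal B_K$ adjacent when some half circle passes through both. This makes $\mathcal B_K$ a graph. The distance between two points is the least number of edges in a path joining them.

We call $K$ *tropical* if it is a nonzero additive subgroup of $\mathbf R$, with $\min$ as semifield addition and ordinary addition as semifield multiplication. Our purpose is to give a short proof of the main theorem of [L22].

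**Theorem 2** (Lusztig). *Let $K$ be tropical.*

(i) *Any two points of $\mathcal B_K$ are at distance at most $2\nu-1$.*

(ii) *The graph $\mathcal B_K$ is connected.*

The proof is in no. 9. It rests on the single identity 7(a), which also gives the more precise result [L22, Theorem 13] (Theorem 8 below). Part (ii) for $K=\mathbf Z$ goes back to [L97], where canonical bases are used.

### 3

There are two proofs of Theorem 2 in [L22]. The first uses a $W$-valued invariant from [L19, §10] to treat points with strictly positive coordinates. It then enlarges $K$ to $\mathbf R$, reaches points with nonnegative coordinates by continuity, and treats the remaining points by translation. The second, indicated in [L22, no. 3], lifts $K$ to a field of Puiseux series. It then applies the analogue of Theorem 2 for ordered fields [L22, Theorem 20], which is proved by an induction inside a unipotent group, following [L21, A2].

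We follow the same kind of path as the first proof, and we merge its two middle steps in the same way. What is new is the reason why the two halves of the path meet. Each step is a left multiplication in Lusztig's monoid, and the product of the $\nu$ multipliers absorbs the starting point. This replaces the invariant, the continuity argument and the translations, and no lifting is needed.

The ingredients are Lusztig's. The monoid over $\mathbf Z$ comes from [L94, 9.11], its relation to crystal operators is pointed out in [L08, 2.2], and the elements $E_m$ of no. 7 occur in [L23, 2.2].

In Theorem 10 we show that Theorem 2 holds for every semifield, with a better bound when $|I|\ge3$. To our knowledge this has not been recorded. The common right factor used there is the idea of [L22, nos. 21, 22]. We find it by a formula that needs neither order nor subtraction.

### 4

Let $K$ be a semifield, that is, an abelian multiplicative group with a commutative and associative addition over which multiplication distributes. As in [L19, 2.9], let $\mathfrak U(K)$ be the monoid generated by symbols $i^a$ ($i\in I$, $a\in K$), subject to

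(i) $i^aj^b=j^bi^a$, if $s_is_j$ has order $2$;

(ii) $i^aj^bi^c=j^{bc/(a+c)}\,i^{a+c}\,j^{ab/(a+c)}$, if $s_is_j$ has order $3$;

(iii) $i^ai^b=i^{a+b}$.

An expression $j_1^{a_1}\cdots j_n^{a_n}$ is called a product *along* the word $(j_1,\dots,j_n)$, with *exponents* $a_1,\dots,a_n$.

### 5

Let $\mathcal I$ be the set of reduced words for $w_0$. We use the following standard facts [BB, 2.3, 3.3]. Any two reduced words for the same element of $W$ are linked by braid moves (Matsumoto–Tits). The set $\mathcal I$ is stable under reversal. Every reduced word can be extended, on either side, to a word in $\mathcal I$.

Let $\mathcal U(K)\subset\mathfrak U(K)$ be the set of products along words in $\mathcal I$. Relations 4(i) and 4(ii) carry out the braid moves, so:

(a) *Every element of $\mathcal U(K)$ is a product along every word in $\mathcal I$. In particular, the first letter or the last letter of the word may be prescribed.*

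Moreover:

(b) *The exponents in* (a) *are determined by the element and the word.*

Statement (b) belongs to the construction of $\mathcal B_K$ and underlies both earlier proofs as well [L22, no. 5]. It shows that $\mathcal U(K)$ is the set $\mathcal U_K$ of [L23, 1.2], defined there by means of 4(i) and 4(ii) alone. We use it only to set up the definitions in no. 6. For completeness it is proved in no. 13.

### 6

Fix $i\in I$. By 5(a), each $H\in\mathcal U(K)$ has the form $i^by$, where $y$ is a product along a reduced word for $s_iw_0$. That word can be changed by braid moves which leave the factor $i^b$ alone. Hence, by 5(b), $b$ and $y$ depend only on $H$ and $i$. Put
$$z_i(H)=b,\qquad T_i(a)H=i^{ab}y\quad(a\in K).$$

By definition, $\mathcal B_K$ is the set of pairs $(H,\phi_K(H))$ with $H\in\mathcal U(K)$, for a certain involution $\phi_K$ of $\mathcal U(K)$. The action defining the half $i$-circles is given on the first component by $T_i$ [L22, no. 8]. We identify $\mathcal B_K$ with $\mathcal U(K)$ through the first component, and $\phi_K$ plays no further part. The half $i$-circle through $H=i^by$ is then $\{i^ay;\ a\in K\}$.

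Since $i^cH=i^{c+b}y$ by 4(iii), we obtain:

(a) *If $H\in\mathcal U(K)$ and $c\in K$, then $i^cH$ belongs to $\mathcal U(K)$ and lies on the half $i$-circle through $H$.*

### 7

In nos. 7–9, $K$ is tropical and $+,-,\le$ have their ordinary meaning in $\mathbf R$. Relations 4(ii) and 4(iii) now read
$$i^aj^bi^c=j^{\,b+c-\min(a,c)}\,i^{\min(a,c)}\,j^{\,a+b-\min(a,c)},\qquad i^ai^b=i^{\min(a,b)}.$$
In particular $i^mj^mi^m=j^mi^mj^m$ when $s_is_j$ has order $3$. Therefore, for $m\in K$, the element
$$E_m=i_1^mi_2^m\cdots i_\nu^m$$
is the same for all $(i_1,\dots,i_\nu)\in\mathcal I$.

(a) *If $H$ is a product with all exponents $\ge m$, then $E_mH=E_m$.*

It suffices to treat a single factor $H=j^a$ with $a\ge m$. Write $E_m$ along a word ending in $j$ and use $j^mj^a=j^m$. This proves (a).

Put $K_+=K\cap\mathbf R_{\ge0}$, and let $\mathcal U(K_+)$ be the set of elements of $\mathcal U(K)$ with exponents in $K_+$. The braid relations preserve nonnegativity of exponents, so this condition does not depend on the word in $\mathcal I$.

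**Theorem 8** ([L22, Theorem 13]). *Let $(i_1,\dots,i_\nu)\in\mathcal I$ and $H_0\in\mathcal U(K_+)$. For $k=1,\dots,\nu$ define*
$$c_k=z_{i_k}(H_{k-1}),\qquad H_k=T_{i_k}(-c_k)H_{k-1}.$$
*Then every $c_k$ is in $K_+$, and*
$$H_0=T_{i_1}(c_1)T_{i_2}(c_2)\cdots T_{i_\nu}(c_\nu)E_0.$$

Suppose that $H_{k-1}\in\mathcal U(K_+)$, and write $H_{k-1}=i_k^{c_k}y$ as in no. 6. Then $c_k\ge0$ and $H_k=i_k^0y\in\mathcal U(K_+)$. Since $\min(0,c_k)=0$, we also have $H_k=i_k^0H_{k-1}$. By induction this holds for all $k$. Thus 7(a) gives
$$H_\nu=i_\nu^0\cdots i_1^0H_0=E_0H_0=E_0,$$
which is the assertion. ∎

(For $K=\mathbf Z$, the $c_k$ are the string parameters of crystal theory; see [Li].)

### 9

*Proof of Theorem 2.* Let $H,H'\in\mathcal U(K)$. Write both along a word $(i_1,\dots,i_\nu)\in\mathcal I$, and let $m$ be the smallest of the $2\nu$ exponents. For $0\le k\le\nu$ put
$$H_k=i_k^m\cdots i_1^mH,\qquad H'_k=i_k^m\cdots i_1^mH'.$$
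The reversed word is in $\mathcal I$, so 7(a) gives $H_\nu=E_m=H'_\nu$.

By 6(a), $H_{k-1}$ and $H_k$ lie on a common half $i_k$-circle, and so do $H'_{k-1}$ and $H'_k$. In particular, $H_{\nu-1}$ and $H'_{\nu-1}$ both lie on the half $i_\nu$-circle through $E_m$. Hence consecutive terms of
$$H=H_0,\ H_1,\ \dots,\ H_{\nu-1},\ H'_{\nu-1},\ \dots,\ H'_1,\ H'_0=H'$$
are equal or adjacent. This sequence has $2\nu$ terms, which proves (i) and therefore (ii). ∎

From now on $K$ is an arbitrary semifield, and the operations on exponents are those of $K$.

**Theorem 10.** *Suppose that $W$ has $r\ge1$ distinct, pairwise commuting simple reflections. For every semifield $K$, any two points of $\mathcal B_K$ are at distance at most $2\nu-r$.*

The case $r=1$ contains both Theorem 2 and [L22, Theorem 20]. When $|I|\ge3$ one can take $r=2$, so the bound $2\nu-1$ is then not sharp. The proof occupies nos. 11 and 12.

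### 11

Let $H,H'\in\mathcal U(K)$.

(a) *For each $i\in I$ there are $c\in K$ and $G,G'\in\mathcal U(K)$ with $H=Gi^c$ and $H'=G'i^c$.*

Write $H=yi^a$ and $H'=y'i^b$ along a word in $\mathcal I$ ending in $i$. Put $c=ab/(a+b)$. Then
$$a=\frac{a^2}{a+b}+c,\qquad b=\frac{b^2}{a+b}+c.$$
By 4(iii), the elements $G=yi^{a^2/(a+b)}$ and $G'=y'i^{b^2/(a+b)}$ satisfy (a).

Now fix $(i_1,\dots,i_\nu)\in\mathcal I$. Apply (a) with $i=i_\nu$, then apply it to the resulting pair with $i=i_{\nu-1}$, and continue down to $i_1$. The factors removed multiply to an element $X=i_1^{c_1}\cdots i_\nu^{c_\nu}$ of $\mathcal U(K)$. Thus:

(b) *There are $X,G,G'\in\mathcal U(K)$ with $H=GX$ and $H'=G'X$.*

### 12

*Proof of Theorem 10.* Choose $(i_1,\dots,i_\nu)\in\mathcal I$ whose last $r$ letters index the given commuting reflections. By 11(b) and 5(a), we can write
$$H=i_1^{a_1}\cdots i_\nu^{a_\nu}X,\qquad H'=i_1^{b_1}\cdots i_\nu^{b_\nu}X,\qquad X\in\mathcal U(K).$$
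By 6(a), any product of generators followed by $X$ is in $\mathcal U(K)$, and erasing its leftmost generator moves it along a half circle. So $H$ and $H'$ are within distance $\nu-r$ of
$$i_{\nu-r+1}^{a_{\nu-r+1}}\cdots i_\nu^{a_\nu}X\quad\text{and}\quad i_{\nu-r+1}^{b_{\nu-r+1}}\cdots i_\nu^{b_\nu}X$$
respectively.

Pass from the first of these points to the second by changing the $r$ exponents one at a time. The $r$ factors commute, so each change replaces $i_k^{a_k}Z$ by $i_k^{b_k}Z$ for some $Z\in\mathcal U(K)$. Both of these points lie on the half $i_k$-circle through $Z$. Altogether we have used at most $2(\nu-r)+r=2\nu-r$ edges. ∎

### 13

It remains to justify 5(b). We use the standard transfer from $\mathbf R_{>0}$ to $K$; compare [L22, no. 5] and [L23, 1.3]. Let $\mathbf i\in\mathcal I$. For each $w\in W$ fix a reduced word $\mathbf i_w$, with $\mathbf i_{w_0}=\mathbf i$. We need two published facts.

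(a) *In the split real simply connected group with Weyl group $W$, the standard root elements $x_i(t)$, $t>0$, satisfy the relations of no. 4. A product of such elements along $\mathbf i_w$ determines $w$ and its parameters.* See [L94, 2.5, 2.7, 2.8], restated in [L19, 2.3–2.5].

(b) *If two expressions built from variables by addition, multiplication and division define the same rational function, then they agree on every semifield.* See [BFZ, Lemma 2.1.6].

By a *move* on a formal product we mean an application of 4(i), 4(ii) or 4(iii), from left to right, to consecutive factors. Any formal product $j_1^{t_1}\cdots j_n^{t_n}$ can be brought by moves to a product along some $\mathbf i_w$. Indeed, by induction we may assume that $(j_1,\dots,j_{n-1})$ is reduced. If the whole word is not reduced, braid moves make the first $n-1$ letters end in $j_n$, and 4(iii) then produces a reduced word. Further braid moves lead to some $\mathbf i_w$.

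The resulting exponents are subtraction-free expressions in $t_1,\dots,t_n$. By (a), the element $w$ and the rational functions given by these expressions are independent of the moves chosen. By (b), so are the values of the expressions in $K$. Every formal product over $K$ therefore has a well-defined normal form.

A move does not change the normal form, since it can be taken as the first step of the reduction. Hence formal products that are equal in $\mathfrak U(K)$ have the same normal form. A product along $\mathbf i$ is its own normal form, and 5(b) follows. ∎

### References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter groups*, Grad. Texts in Math. 231, Springer, 2005.

[BFZ] A. Berenstein, S. Fomin and A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.

[Li] P. Littelmann, *Cones, crystals, and patterns*, Transform. Groups 3 (1998), 145–179.

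[L94] G. Lusztig, *Total positivity in reductive groups*, in Lie theory and geometry, Progr. Math. 123, Birkhäuser, 1994, 531–568.

[L97] G. Lusztig, *Total positivity and canonical bases*, in Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 281–295.

[L08] G. Lusztig, *Piecewise linear parametrization of canonical bases*, arXiv:0807.2824.

[L19] G. Lusztig, *Total positivity in reductive groups, II*, Bull. Inst. Math. Acad. Sin. (N.S.) 14 (2019), 403–459.

[L21] G. Lusztig, *From Weyl groups to semisimple groups*, arXiv:2112.03861.

[L22] G. Lusztig, *Half circles on flag manifolds over a semifield*, arXiv:2212.09959.

[L23] G. Lusztig, *The quantum group $\dot U$ and flag manifolds over the semifield $\mathbf Z$*, Bull. Inst. Math. Acad. Sin. (N.S.) 18 (2023), 235–267; arXiv:2209.02433.
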